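\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GradAlg}{GradAlg}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}

\begin{document}

\title{A short proof of Kleppe's theorem on families of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
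\maketitle

\vspace*{-0.5in}
\begin{abstract}
\noindent Let $A$ be the Gorenstein quotient of a graded licci algebra $B$ defined
by a regular section of the dual of a maximal Cohen-Macaulay module $M$ of rank
two. We give a short proof of Kleppe's theorem on the unobstructedness of $A$ and
the dimension of its parameter space. One elementary exact sequence computes the
tangent and obstruction spaces of $A$ over $B$, and its naturality shows that the
obstructions vanish when $M$ lifts.

The second part of the theorem needs a restriction in characteristic $2$, as we
show by a counterexample. An appendix applies the method to modules of arbitrary
rank.
\end{abstract}

{\small \tableofcontents}

\section{Introduction}

This paper concerns the local structure, at a Gorenstein algebra, of the scheme
$\GradAlg(H)$ of graded quotients of a polynomial ring $R$ with Hilbert function
$H$. In codimension at most $3$ the Gorenstein locus is well understood
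(\cite{D}, \cite{K98}). In higher codimension one may construct Gorenstein
algebras as quotients of a Cohen-Macaulay (CM) algebra $B$, following Kleppe and
Peterson \cite{KP}, and compare their deformations with those of $B$. This was
done by Kleppe in \cite{K}, whose main theorem we reprove here.

Let $B=R/I_B$ be a graded CM quotient with canonical module $K_B$, and let $M$ be a
graded maximal CM $B$-module. Suppose that $\widetilde M$ is locally free of rank
$2$ on $U=\Proj(B)-Z$, where $\dim B-\dim B/I(Z)\ge 2$, and that
$\wedge^2\widetilde M|_U\simeq\widetilde{K_B}(t)|_U$. Let $\sigma$ be a regular
section of $\widetilde M^*(s)|_U$. Applying $\HH^0_*(U,-)$ to its Koszul complex
gives an exact sequence
\begin{equation}\label{seq}
0\to K_B(t-2s)\to M(-s)\stackrel{\sigma}{\to}B\to A\to 0,
\end{equation}
which defines $A=B/I_{A/B}$; we assume $A\neq0$. A left subscript indicates a
graded piece, and $\hom$ and $\ext$ denote dimensions. Put
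$N_B=\Hom_B(I_B/I_B^2,B)$ and
\begin{align*}
\delta(Q)_v&={}_v\!\hom_B(I_B/I_B^2,Q)-{}_v\!\ext^1_B(I_B/I_B^2,Q),\\
\gamma(S_2M)_0&={}_0\!\hom_B(S_2M,K_B(t))-{}_0\!\ext^1_B(S_2M,K_B(t)).
\end{align*}

\begin{theorem}[cf.\ \cite{K}, Thms.\ 1 and 25]\label{main}
In this situation, suppose that $B$ is licci and that ${}_s\!\Ext^1_B(M,B)=0$. Then
$A$ is Gorenstein, and the following hold.

\smallskip
{\rm A)} Suppose ${}_t\!\Ext^2_B(S_2M,K_B)=0$ and ${}_{-s}\!\Ext^2_B(I_B/I_B^2,M)=0$.
Then ${}_0\!\HH^2(R,A,A)=0$, so $A$ is unobstructed, and
\begin{equation}\label{dim}
\begin{split}
\dim_{(A)}\GradAlg(H_A)={}&\dim(N_B)_0+\dim(M^*)_s-1-\gamma(S_2M)_0\\
&+\dim(K_B)_{t-2s}+\delta(K_B)_{t-2s}-\delta(M)_{-s}.
\end{split}
\end{equation}
If also $\chr k=0$ and $(B\to A)$ is general with respect to
${}_0\!\hom_R(I_B,I_{A/B})$, then the stratum of quotients given by \eqref{seq} around
$(A)$ has codimension
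$${}_{-s}\!\ext^1_B(I_B/I_B^2,M)-\dim(\im\beta),$$
where $\beta:{}_{-2s}\!\Ext^1_B(I_B/I_B^2,K_B(t))\to{}_{-s}\!\Ext^1_B(I_B/I_B^2,M)$
comes from \eqref{seq}.

\smallskip
{\rm B)} Suppose that ${}_{-s}\!\Ext^1_B(I_B/I_B^2,M)=0$ and that $(M,B)$ is
unobstructed along any graded deformation of $B$. Then the stratum is open in
$\GradAlg(H_A)$, so $A$ is $H_B$-generic. Moreover $A$ is unobstructed and
\eqref{dim} holds, provided
\begin{equation}\label{star}
\chr k\neq2\qquad\text{or}\qquad\depth_{I(Z)}A\ge1.\tag{$*$}
\end{equation}
\end{theorem}

The terminology is that of \cite{K}. The algebra $A$ is \emph{unobstructed} if
$\GradAlg(H_A)$ is smooth at $(A)$. It is \emph{$H_B$-generic} if every nearby $A'$
is a quotient of some $B'$ with Hilbert function $H_B$. The \emph{stratum} is the
image in $\GradAlg(H_A)$ of those flags $(B'\to A')$ near $(B\to A)$ which come from
a family of sequences of the type \eqref{seq}. \emph{General} means that
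${}_0\!\hom_R(I_{B'},I_{A'/B'})$ has a local minimum at $(B\to A)$. Finally, the
hypothesis on $(M,B)$ says that, given an infinitesimal graded deformation
$(M_S,B_S)$, the module $M_S$ lifts flatly to every further deformation of $B_S$.

\begin{remark}
Condition \eqref{star} is automatic unless $\chr k=2$ and
$\dim B-\dim B/I(Z)=2$. It is absent from \cite{K}, but part {\rm B)} is false
without it: Proposition~\ref{counter} gives a counterexample to \eqref{dim}. We do
not know whether unobstructedness alone persists when \eqref{star} fails. In all
other respects Theorem~\ref{main} is the full statement of \cite{K}, Artinian
quotients included.
\end{remark}

The only earlier proof we know is the original one. There part A) rests on
Theorem~5 and Lemma~15 of \cite{K06}. Part B) takes a separate route through the
appendix of \cite{K}, where a deformation of $M$ is built by correcting obstruction
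classes and the flatness of a cokernel is proved by sheaf cohomology on $U$. We
obtain both parts from one exact sequence (Lemma~\ref{key}), which comes from
filtering a quotient of a free module in two ways. It computes the tangent and
obstruction spaces of $A$ over $B$, and this gives A). For B) we observe that the
obstruction is a linear form on the relations of $I_{A/B}$, and that it vanishes on
the relations of $M$ if $M$ and $\sigma$ lift. Under either alternative of
\eqref{star}, a few lines then show that its class is zero. Beyond textbook
material, we quote only the properties \eqref{licci} of the licci algebra $B$, which
\cite{K} quotes as well.

Several ingredients are not new. The use of $S_2(I_{A/B})$ and its comparison with
$S_2M$ are Kleppe's (\cite{K}, Lemmas 17 and 28), as are Lemma~\ref{psmooth} and the
use of generic smoothness for the codimension \cite{K06}. The description of a
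symmetric square by Koszul relations is classical, cf.\ \cite{SV}.
Lemma~\ref{lift} is essentially Lemma~29 of \cite{K}. It is an instance of
Cohen-Macaulay approximation in families, developed by Ile (\cite{I1}, \cite{I2});
see also \cite{K08} for the Serre correspondence in families.

Section~2 contains the proof of Theorem~\ref{main} and Section~3 the
counterexample. The appendix, which is not needed for Theorem~\ref{main}, treats
the results of \cite{K} on modules of arbitrary rank.

\subsection{Background}

The ring $R$ is standard graded over an algebraically closed field $k$, and
$I(\emptyset)$ is the irrelevant ideal $\mathfrak m$. Modules are finitely
generated, and modules and deformations are graded. For quotients $R\to B\to A$ we
write
$$I=I_B,\qquad P=I/I^2,\qquad J=I_{A/B}.$$
The flags $(B'\to A')$ form a closed subscheme $\GradAlg(H_B,H_A)$ of
$\GradAlg(H_B)\times\GradAlg(H_A)$, cf.\ \cite{K98}, \cite{HS}. Let $q$ and $p$ be
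its projections to the first and second factor. The tangent space of
$\GradAlg(H_A)$ at $(A)$ is ${}_0\!\Hom_R(I_A,A)$. The fibres of $q$ and $p$ have
tangent spaces ${}_0\!\Hom_B(J,A)$ and ${}_0\!\Hom_B(P,J)$ at $(B\to A)$.

We recall the usual obstruction calculus (\cite{LS}; \cite{H}, \S\S3 and 10). Let
$f:F\to J$ be a surjection from a free $B$-module, let $L=\ker f$, and let
$L_0\subset L$ be generated by the Koszul relations $f(x)y-f(y)x$. Then
$JL\subset L_0\subset JF$, and for an $A$-module $Q$,
\begin{equation}\label{H2}
\HH^2(B,A,Q)=\coker\bigl(\Hom_B(F,Q)\to\Hom_B(L/L_0,Q)\bigr).
\end{equation}
Let $T\to S$ be a surjection of local Artinian $k$-algebras with residue field $k$
and kernel $(\varepsilon)\simeq k$. Let $B_S\to A_S=B_S/J_S$ be a deformation of
$B\to A$, and let $B_T$ lift $B_S$. Choose a lifting $f_T:F_T\to B_T$ of $f$, with
$F_T$ free, whose reduction $f_S$ has image $J_S$. Every $\rho\in L$ has a lifting
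$\rho_T$ with $f_T(\rho_T)\in\varepsilon B_T\simeq B$, and the class of this element
in $A$ depends only on $\rho$. This defines the \emph{obstruction map}
$$h:L/L_0\to A .$$
Replacing $f_T$ by $f_T-\varepsilon g$, where $g:F\to B$, subtracts the restriction
of $g$ from $h$. If $h=0$, all relations of $f$ lift to relations of $f_T$, so
$\coker f_T$ is a flat lifting of $A_S$. Hence $q$ is smooth at $(B\to A)$ if the
class $[h]\in{}_0\!\HH^2(B,A,A)$ vanishes in every such situation.

\begin{lemma}\label{psmooth}
If ${}_0\!\HH^2(R,B,J)=0$, then $p$ is smooth at $(B\to A)$.
\end{lemma}

\begin{proof}
Given $B_S\to A_S$ and a lifting $A_T$, form the obstruction map of $R\to B$,
choosing the liftings of the generators of $I_{B_S}$ inside $I_{A_T}$. By flatness
$I_{A_T}\cap\varepsilon R_T=\varepsilon I_{A_T}$, so this map takes values in
$I_A/I=J$. By hypothesis it is cancelled by some $g$ with values in $I_A$. The
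corrected generators still lie in $I_{A_T}$, and they define a flat lifting of
$B_S$.
\end{proof}

If $B$ is licci and generically Gorenstein, then $I$ is syzygetic, i.e.\
$\HH_2(R,B,B)=0$, and
\begin{equation}\label{licci}
\HH^2(R,B,-)=\Ext^1_B(P,-),\quad\ \Ext^1_B(P,B)=0,\quad\
\Ext^i_B(P,K_B)=0\ \ (i\ge2).
\end{equation}
These facts come from the linkage theorems of Buchweitz and Ulrich \cite{BU} and
Huneke \cite{Hu}; see \cite{V}, Thm.~4.2.6, and \cite{K06}, proof of Thm.~16.

\section{Gorenstein quotients defined by a module of rank two}

Until the proof of Theorem~\ref{main}, $B$ need only be CM. Put
$$E=M(-s),\qquad\omega=K_B(t-2s),\qquad D^i(-)=\Ext^i_B(-,\omega),$$
so that \eqref{seq} is an extension $0\to\omega\to E\to J\to0$. Recall that
$D^0(\omega)=B$, and that $D^i$ vanishes on maximal CM modules for $i>0$
(\cite{BH}, \S3.3).

Since $\sigma$ is regular on $U$, the algebra $A$ has codimension at least $2$ in
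$B$, so $D^i(A)=0$ for $i<2$. Dualizing \eqref{seq} shows that $D^i(A)=0$ for $i>2$
and that $D^2(A)$ is a quotient of $D^0(\omega)=B$. Thus $A$ is CM of codimension
$2$ with cyclic canonical module. In other words \emph{$A$ is Gorenstein}, and
$D^2(A)\simeq A$. It follows that
\begin{equation}\label{DJ}
D^0(J)=\omega,\qquad D^1(J)=A,\qquad D^i(J)=0\ \ (i\ge2),
\end{equation}
and that, functorially in an $A$-module $Q$,
\begin{equation}\label{DQ}
D^0(Q)=D^1(Q)=0,\qquad D^2(Q)=\Hom(Q,A).
\end{equation}
Fix a surjection $\pi:F\to E$ with $F$ free, and let $L_E=\ker\pi$. We use
$f=\sigma\pi$ to define $L$ and $L_0$, so $L_E\subset L$.

\begin{lemma}\label{key}
Let $L'\subset L''$ be submodules of $F$ with $JL''\subset L'\subset JF$, and suppose
that $Q=F/L''$ satisfies $D^2(Q)=D^3(Q)=0$. Then $D^0(JF/L')\simeq D^0(Q)$, and
there is an exact sequence
$$0\to D^1(Q)\to D^1(JF/L')\to\Hom(F,A)\to\Hom(L''/L',A)\to D^2(JF/L')\to0,$$
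natural for inclusions of pairs $(L',L'')$. The map between the $\Hom$-modules is
restriction.
\end{lemma}

\begin{proof}
The module $C=F/L'$ sits in two exact sequences
$$0\to L''/L'\to C\to Q\to0,\qquad 0\to JF/L'\to C\to F/JF\to0.$$
As $L''/L'$ is an $A$-module, the first one and \eqref{DQ} give $D^i(C)=D^i(Q)$ for
$i\le1$ and $D^2(C)=\Hom(L''/L',A)$. Insert this in the long exact sequence of the
second one, where $D^i(F/JF)$ is $\Hom(F,A)$ for $i=2$ and zero otherwise.
\end{proof}

The lemma applies to the pair $(L_0,L)$, where $Q=J$, and to the smaller pair
$(JL_E,L_E)$, where $Q=E$. Since $JF=J\otimes F$, we have
$$JF/L_0=S_2J,\qquad JF/JL_E=J\otimes E.$$
For the first pair, \eqref{H2} and \eqref{DJ} turn the lemma into
\begin{equation}\label{S2J}
D^0(S_2J)\simeq\omega,\qquad D^1(S_2J)/A\simeq\Hom(J,A),\qquad
D^2(S_2J)\simeq\HH^2(B,A,A).
\end{equation}

\begin{lemma}\label{sym}
If ${}_0\!\Ext^1_B(E,B)=0$, then $D^2(S_2J)_0\to D^2(S_2E)_0$ is injective, and
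$${}_0\!\hom_B(J,A)=\dim(M^*)_s-1-\gamma(S_2M)_0+\dim(K_B)_{t-2s}.$$
\end{lemma}

\begin{proof}
The kernel $V$ of the surjection $S_2E\to S_2J$ is the image of $\omega\otimes E$.
Write $V=(\omega\otimes F)/V'$. At a minimal prime of $B$ the module $\omega$ is a
free summand of $E$ of rank one, so $\omega\otimes E\to V$ is bijective there and
$\omega\otimes L_E\to V'$ is onto there. Hence
$D^0(V')\subset D^0(\omega\otimes L_E)=L_E^*$. Taking the kernel and cokernel of
$F^*=D^0(\omega\otimes F)\to D^0(V')$, we get $D^0(V)=E^*$ and
$D^1(V)\subset\Ext^1_B(E,B)$. So $D^1(V)_0=0$. This gives the injectivity and an
exact sequence
$$0\to D^0(S_2J)_0\to D^0(S_2E)_0\to (E^*)_0\to D^1(S_2J)_0\to D^1(S_2E)_0\to0.$$
Now count dimensions, using \eqref{S2J}.
\end{proof}

\begin{lemma}\label{lift}
{\rm (i)} Let $B_S\to A_S$ be a deformation of $B\to A$ over a Noetherian local
$k$-algebra $S$ with residue field $k$. Then $0\to\omega\to E\to J\to0$ lifts to an
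extension $0\to K_{B_S}(t-2s)\to E_S\to J_S\to0$ of $S$-flat $B_S$-modules.

{\rm (ii)} All flags in a small open neighbourhood $W$ of $(B\to A)$ come from one
family of sequences of the type \eqref{seq}. Thus the stratum in
Theorem~\ref{main} is $p(W)$.
\end{lemma}

\begin{proof}
(i) The minimal $R$-free resolution of $B$ lifts to a resolution of $B_S$. Up to
twist, the dual of the latter reduces to a resolution of $K_B$, so it resolves a
flat lifting $K_{B_S}$ of $K_B$. Let $G$ be a $B_S$-free resolution of $J_S$. Then
${}_0\!\Hom(G,K_{B_S}(t-2s))$ is a complex of finite free $S$-modules whose reduction
to $k$ has cohomology $D^i(J)_0$. After splitting off exact summands we may assume
that its differentials reduce to zero. Its term of index $2$ then vanishes, because
$D^2(J)=0$. Hence every class in $D^1(J)_0$ lifts to a cocycle.

(ii) Apply (i) to the local ring of $\GradAlg(H_B,H_A)$. The extension, and the
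finite free resolutions of its terms and of $B_S$ over $R\otimes_k S$, extend over
some $W$. So the fibres $B'$ are CM and the fibres $E'$ are maximal CM. The locus in
$\Spec B_W$ where $E_W$ is not locally free of rank $2$ is a closed cone. By
flatness it has codimension at least $2$ in the fibre $\Spec B$, hence in all
fibres once $W$ is small. Off this locus $\sigma':E'\to B'$ is regular, since
$\dim A'=\dim B'-2$, and so its kernel $K_{B'}(t-2s)$ agrees there with
$\wedge^2E'$.
\end{proof}

\begin{proposition}\label{qsmooth}
Suppose that ${}_0\!\Ext^1_B(E,B)=0$, that $(M,B)$ is unobstructed along any graded
deformation of $B$, and that \eqref{star} holds. Then $q$ is smooth at $(B\to A)$.
\end{proposition}

\begin{proof}
Let $B_S\to A_S$ and $B_T$ be as in Section~1.1. Lemma~\ref{lift} gives a
deformation $\sigma_S:E_S\to B_S$ of $\sigma$ with image $J_S$. By hypothesis $E_S$
lifts to a $T$-flat $B_T$-module $E_T$. The map $\sigma_S$ lifts to
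$\sigma_T:E_T\to B_T$, because
${}_0\!\Ext^1_{B_T}(E_T,\varepsilon B_T)={}_0\!\Ext^1_B(E,B)=0$. Lift $\pi$ to
$\pi_T:F_T\to E_T$, and form the obstruction map $h$ with $f_T=\sigma_T\pi_T$. Since
$E_T$ is flat, every element of $L_E$ lifts to $\ker\pi_T$. Therefore
\begin{equation}\label{vanish}
h(L_E)=0.
\end{equation}

Suppose $\depth_{I(Z)}A\ge1$. By \eqref{vanish}, $h$ factors through
$L/(L_0+L_E)$, which is the homology of $\wedge^2E\to E\to B$. As $\sigma$ is regular
on $U$, this module is killed by a power of $I(Z)$. So $h=0$.

Suppose $\chr k\neq2$. By \eqref{vanish} and the naturality in Lemma~\ref{key}, the
class $[h]\in D^2(S_2J)_0$ maps to zero in $D^2(J\otimes E)$. But $S_2E\to S_2J$
factors through $J\otimes E$ by
$$xy\mapsto\tfrac12\bigl(\sigma(x)\otimes y+\sigma(y)\otimes x\bigr).$$
Thus $[h]$ maps to zero in $D^2(S_2E)$, and $[h]=0$ by Lemma~\ref{sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
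We have seen that $A$ is Gorenstein. Since $\widetilde{K_B}$ is invertible on $U$,
the algebra $B$ is generically Gorenstein, and \eqref{licci} applies. In particular
$\GradAlg(H_B)$ is smooth at $(B)$. So if $q$ is smooth at $(B\to A)$, then
$\GradAlg(H_B,H_A)$ is smooth there, of dimension
$$m=\dim(N_B)_0+{}_0\!\hom_B(J,A).$$
Apply $\Hom_B(P,-)$ to $0\to\omega\to E\to J\to0$. By \eqref{licci} we get
\begin{equation}\label{PJ}
{}_0\!\Ext^1_B(P,J)=\coker\beta,\qquad{}_0\!\Ext^2_B(P,J)={}_0\!\Ext^2_B(P,E),
\end{equation}
and $\delta(J)_0=\delta(E)_0-\delta(\omega)_0$. Together with Lemma~\ref{sym}, this
shows that the right hand side of \eqref{dim} is $m-\delta(J)_0$.

A) The first hypothesis says $D^2(S_2E)_0=0$, so ${}_0\!\HH^2(B,A,A)=0$ by
\eqref{S2J} and Lemma~\ref{sym}. The second says ${}_0\!\Ext^2_B(P,J)=0$. As
$\Ext^1_B(P,B)=0$, the sequence $0\to J\to B\to A\to0$ now gives
$${}_0\!\HH^2(R,B,A)={}_0\!\Ext^1_B(P,A)=0,\qquad
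{}_0\!\hom_B(P,A)=\dim(N_B)_0-\delta(J)_0.$$
The Jacobi-Zariski sequence \cite{LS}
\begin{multline*}
0\to\Hom_B(J,A)\to\Hom_R(I_A,A)\to\Hom_B(P,A)\\
\to\HH^2(B,A,A)\to\HH^2(R,A,A)\to\HH^2(R,B,A)
\end{multline*}
then yields ${}_0\!\HH^2(R,A,A)=0$ and ${}_0\!\hom_R(I_A,A)=m-\delta(J)_0$. This proves
unobstructedness and \eqref{dim}.

Since ${}_0\!\HH^2(B,A,A)=0$, the map $q$ is smooth at $(B\to A)$, and we may take $W$
in Lemma~\ref{lift} smooth and irreducible of dimension $m$. If $(B\to A)$ is
general, the kernel of the tangent map of $p$ has constant dimension
${}_0\!\hom_B(P,J)$ near this point, by semicontinuity. In characteristic zero,
generic smoothness gives $\dim p(W)=m-{}_0\!\hom_B(P,J)$. The stratum therefore has
codimension ${}_0\!\ext^1_B(P,J)=\dim\coker\beta$.

B) Here ${}_0\!\HH^2(R,B,J)={}_0\!\Ext^1_B(P,J)=0$ by \eqref{PJ}. By
Lemma~\ref{psmooth}, $p$ is smooth at $(B\to A)$, of relative dimension
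${}_0\!\hom_B(P,J)=\delta(J)_0$. So $p(W)$ is open for small $W$. If \eqref{star}
holds, $W$ is smooth of dimension $m$ by Proposition~\ref{qsmooth}. Hence
$\GradAlg(H_A)$ is smooth at $(A)$, of dimension $m-\delta(J)_0$.
\end{proof}

\section{A rank two bundle on a multiple line in characteristic two}

When $\dim B-\dim B/I(Z)=2$, the proof of part B) in \cite{K} (last paragraph of the
appendix) uses that $\wedge^2M_T$ and $K_{B_T}(t)$ agree on $U$. However, the
determinant of $M_T$ may move if $\HH^1(U,\sO_U)\neq0$. Proposition~\ref{qsmooth}
shows that the conclusion is nevertheless correct when $\chr k\ne2$. In
characteristic $2$ it is not. The example below exploits the difference between the
Petri map on $\HH^0(\sM)^{\otimes2}$ and its symmetric version, familiar for bundles
$\sM$ with canonical determinant \cite{BF}.

\begin{proposition}\label{counter}
Let $\chr k=2$, $C=k[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$ and $B=C[z,w]$. There are $M$
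and $\sigma$, with $Z=\emptyset$ and $t=0$, which satisfy all hypotheses of
Theorem~\ref{main}\,{\rm B)} except \eqref{star}, and for which \eqref{dim} fails.
\end{proposition}

\begin{proof}
\emph{The module.} The curve $Y=\Proj(B)\subset\pp^5$ is a complete intersection of
four quadrics, and $K_B=B(2)$. Choose $\lambda\in k-\{0,1\}$, put $e=x_1x_2x_3x_4$ and
$d=x_1x_4+x_2x_3$, and let
$$\Phi=\begin{pmatrix}d&x_1x_3\\x_2x_4&d\end{pmatrix},\quad
\Lambda=\begin{pmatrix}\lambda&0\\0&1+\lambda\end{pmatrix},\quad
v_1=\begin{pmatrix}x_1\\x_2\end{pmatrix},\quad
v_2=\begin{pmatrix}x_3\\x_4\end{pmatrix}.$$
Then $\Phi^2$ is the scalar matrix $e$, and a comparison of coefficients shows that
$v_1,v_2$ form a basis of the kernel of $\Phi:C_1^{\oplus2}\to C_3^{\oplus2}$. The
matrix
$$g=1+\frac{\Phi}{zw}+\frac{e\Lambda}{z^2w^2}$$
has determinant $1$. Use it to glue copies of $\sO_Y(1)^{\oplus2}$ on $\{z\ne0\}$ and
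$\{w\ne0\}$. We get a bundle $\sM$ with $\wedge^2\sM\simeq\widetilde{K_B}$. The module
$M=\HH^0_*(Y,\sM)$ is maximal CM, and $M\simeq\Hom_B(M,K_B)$.

An element of $M_0$ is a pair of vectors $a$ over $B_z$ and $b$ over $B_w$, of degree
$1$, with $b=ga$. Decompose them by their degree in the $x_i$:
\begin{gather*}
b_0=a_0,\qquad b_1=a_1,\qquad b_2=a_2+\frac{\Phi a_0}{zw},\\
b_3=a_3+\frac{\Phi a_1}{zw},\qquad
b_4=a_4+\frac{\Phi a_2}{zw}+\frac{e\Lambda a_0}{z^2w^2}.
\end{gather*}
The first three equations give $a_0=\mu z+\nu w$ with $\mu,\nu\in k^2$, then
$a_1\in C_1^{\oplus2}$, and $a_2=\Phi\nu/z$. No monomial of $b_i-a_i$ has negative
exponents in both $z$ and $w$. So the last two equations give $\Phi a_1=0$ and
$\Lambda\mu=(1+\Lambda)\nu=0$. Hence $\mu=\nu=0$ and $a=b=a_1$, that is,
$M_0=\langle v_1,v_2\rangle$. If $u\in M_{-1}$, then both $zu$ and $wu$ lie in
$C_1^{\oplus2}$, which forces $u=0$. Thus $M_i=0$ for $i<0$.

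\emph{The hypotheses.} The modules $\Tor^B_j(M,M)$ have finite length for $j>0$. The
spectral sequence $\Ext^i_B(\Tor_j^B(M,M),K_B)\Rightarrow\Ext^{i+j}_B(M,M)$ therefore
gives $\Ext^2_B(M,M)\simeq\Ext^2_B(M\otimes M,K_B)$. By local duality its part of degree
zero is dual to
$$\HH^0_{\mathfrak m}(M\otimes M)_0=\ker\bigl(M_0\otimes_k M_0\to\HH^0(Y,\sM\otimes\sM)\bigr).$$
This kernel is zero, since the four matrices $v_iv_j^{\rm tr}$ have the independent
upper right entries $x_1x_2$, $x_1x_4$, $x_2x_3$, $x_3x_4$. The obstructions to
lifting $M$ lie in ${}_0\!\Ext^2_B(M,M)=0$, so $(M,B)$ is unobstructed along any graded
deformation of $B$. Also $\Ext^1_B(M,B)=\Ext^1_B(P,M)=0$, because $B$ is Gorenstein
and $P$ is free. Finally take $s\ge3$ such that $\sM^*(s)$ is globally generated. A
general section $\sigma$ vanishes nowhere on $Y$, so it is regular. It defines an
Artinian Gorenstein algebra $A$ of socle degree $2s$.

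\emph{Failure of \eqref{dim}.} As in the proof of Theorem~\ref{main}, $p$ is smooth at
$(B\to A)$. If \eqref{dim} held, the flag scheme would have dimension $m$ there. Its
tangent space has dimension at most $m$, with equality only if the tangent map of
$q$ is onto. So the flag scheme and $q$ would be smooth at $(B\to A)$. Then $q$
would be open near this point, and ${}_0\!\hom_{B'}(J',A')$ would be constant for nearby
flags $B'\to A'=B'/J'$. These $A'$ are Gorenstein of socle degree $2s$, so by duality
$${}_0\!\hom_{B'}(J',A')=\dim J'_{2s}-\dim(J'^2)_{2s}.$$
Hence $\dim(J'^2)_{2s}$ would be constant. By \eqref{seq} the ideal $J$, and so also
$J'$, starts in degree $s$ with two generators. Since $Y$ deforms to a smooth
complete intersection, we could choose $B'$ to be a domain, and then
$\dim(J'^2)_{2s}=3$. But $\sigma(v_1)$ and $\sigma(v_2)$ lie in $(x_1,\dots,x_4)B$, where
every element has square zero. So $\dim(J^2)_{2s}\le1$, a contradiction.
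\end{proof}

\section{Appendix: Sections of modules of arbitrary rank}

The observation \eqref{vanish} also gives the general deformation theorems of
\cite{K}. A pair $(E,\sigma)$ is called \emph{unobstructed along any graded
deformation of $B$} if each infinitesimal deformation $\sigma_S:E_S\to B_S$ lifts to
each further deformation $B_T$ of $B_S$.

\begin{theorem}\label{general}
Let $B$ be any graded quotient of $R$ and $E$ a $B$-module, both of depth at least
$2$ along $I(Z)$, with $\widetilde E$ locally free on $U=\Proj(B)-Z$. Let
$\sigma:E\to B$ be a regular section on $U$, with kernel $K_1$, image $J$ and cokernel
$A\neq0$. Suppose that
\begin{itemize}
\item[(i)] ${}_0\!\Ext^2_B(E,K_1)=0$, and $(E,\sigma)$ is unobstructed along any graded
deformation of $B$;
\item[(ii)] either $\depth_{I(Z)}A\ge1$, or else $\HH^1_*(U,\wedge^2\widetilde E)=0$ and
the Koszul map $\HH^0_*(U,\wedge^2\widetilde E)\to K_1$ is onto.
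\end{itemize}
Then $q$ is smooth at $(B\to A)$, of relative dimension ${}_0\!\hom_B(J,A)$. If
moreover ${}_0\!\HH^2(R,B,J)=0$, then $A$ is $H_B$-generic, and
\begin{align*}
\dim_{(A)}\GradAlg(H_A)-\dim_{(B)}\GradAlg(H_B)
&={}_0\!\hom_B(J,A)-{}_0\!\hom_R(I,J)\\
&={}_0\!\hom_R(I_A,A)-{}_0\!\hom_R(I,B).
\end{align*}
In particular $A$ is then unobstructed exactly when $B$ is.
\end{theorem}

\begin{proof}
Choose $F$, $L$, $L_0$ and $L_E$ as in Section~2, and let $B_S\to A_S$, $B_T$ and $f_S$
be as in Section~1.1. The module $\ker f_S$ is a flat lifting of $L$. The
obstructions to lifting the quotient $L/L_E=K_1$ to a flat quotient of $\ker f_S$ lie
in ${}_0\!\Ext^1_B(L_E,K_1)={}_0\!\Ext^2_B(E,K_1)=0$, by the usual calculus for Quot
functors (cf.\ \cite{HL}, \S2.2). So such a quotient exists. Dividing $F_S$ by its
kernel gives a deformation $\sigma_S:E_S\to B_S$ with image $J_S$. Lift it to
$\sigma_T:E_T\to B_T$. As before \eqref{vanish} holds, and $h=0$ if
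$\depth_{I(Z)}A\ge1$.

In the other case of (ii) we follow \cite{K}, Rem.~50. An element of $K_1$ is the
boundary of a section of $\wedge^2\widetilde E$ over $U$. This section lifts to
$\wedge^2\widetilde E_T$, by the vanishing of $\HH^1_*$. The boundary of the lifting
lies in $\HH^0_*(U,\widetilde E_T)=E_T$ and is killed by $\sigma_T$. So
$\ker\sigma_T\to K_1$ is onto, and $\coker\sigma_T$ is a flat lifting of $A_S$.

Thus $q$ is smooth. If ${}_0\!\HH^2(R,B,J)=0$, then $p$ is smooth as well, by
Lemma~\ref{psmooth}. The remaining assertions follow by comparing the relative
dimensions of $p$ and $q$.
\end{proof}

By \eqref{H2}, the group $\HH^2(R,B,J)$ is contained in $\Ext^1_R(I,J)$, and it equals
$\Ext^1_B(P,J)$ if $I$ is syzygetic at the associated primes of $J$. Moreover, if
$\HH^i_*(U,\wedge^{i+1}\widetilde E)=0$ for all $i\ge1$, the Koszul complex gives
$\HH^1_*(U,\widetilde{K_1})=0$. Then $J=\HH^0_*(U,\widetilde J)$, and so
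$\depth_{I(Z)}A\ge1$. Hence Theorem~\ref{general} contains Theorem~47 of \cite{K}.

Now let $B$ be CM and let $E$ be a maximal CM module, locally free of rank $r\ge1$ on
$U$, where $\dim B-\dim B/I(Z)\ge\max(r,2)$. Put
$E_i=\HH^0_*(U,\wedge^i\widetilde E)$. Suppose that $E_r$ is a twist of $K_B$ and that
$E_i$ is maximal CM for $2\le i\le r/2$. By \cite{KP}, all $E_i$ are then maximal CM,
and a regular section $\sigma$ defines a Gorenstein quotient $A$ of codimension $r$
in $B$, with an exact sequence
\begin{equation}\label{long}
0\to E_r\to\dots\to E_2\to E\stackrel{\sigma}{\to}B\to A\to0.
\end{equation}

\begin{corollary}\label{rankr}
In this situation, suppose that $(E,\sigma)$ is unobstructed along any graded
deformation of $B$, and that ${}_0\!\Ext^i_B(E,E_i)=0$ for $2\le i\le r-1$. Suppose
either that ${}_0\!\Ext^i_R(I,E_i)=0$ for $1\le i\le r$, or that $I$ is generically
syzygetic and ${}_0\!\Ext^i_B(P,E_i)=0$ for $1\le i\le r$. If $r=2$ and
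$\depth_{I(Z)}A=0$, suppose also that $\chr k\ne2$ and ${}_0\!\Ext^1_B(E,B)=0$. Then all
conclusions of Theorem~\ref{general} hold.
\end{corollary}

\begin{proof}
We have $\Ext^r_B(E,E_r)=0$, since $E$ is maximal CM. Dimension shifting along
\eqref{long} gives ${}_0\!\Ext^2_B(E,K_1)=0$, and also ${}_0\!\Ext^1_R(I,J)=0$ or
${}_0\!\Ext^1_B(P,J)=0$ respectively. So ${}_0\!\HH^2(R,B,J)=0$. If $r=1$, then
$\depth_{I(Z)}A\ge1$. If $r\ge3$, the second alternative of (ii) holds, by
\eqref{long} and $\HH^2_{I(Z)}(E_2)=0$. Thus Theorem~\ref{general} applies unless $r=2$
and $\depth_{I(Z)}A=0$. In that case $q$ is smooth by the proof of
Proposition~\ref{qsmooth}, and we conclude in the same way.
\end{proof}

This is Theorem~22 of \cite{K}, apart from the extra hypothesis when $r=2$ and
$\depth_{I(Z)}A=0$. Proposition~\ref{counter} shows that the restriction on the
characteristic is necessary there. We leave open whether the vanishing of
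${}_0\!\Ext^1_B(E,B)$ is necessary as well.

\end{document}
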